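# A coupling-free proof of the Brown–Cai–Zhou theorem on regression in exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Cai and Zhou proved that binning, a mean-matching variance stabilizing transformation and wavelet block thresholding give adaptive Besov rates in exponential families with quadratic variance function. Their proof rests on the Komlós–Major–Tusnády inequality and a second coupling. We give a short proof of the full theorem, for the same two estimators and the same thresholds, with no coupling and no normal approximation. It uses instead the monotonicity of the transformation. The argument also covers their theorem for general exponential families, after a correction that we show is needed.

## 1. Previous results and what is new

The main result of Brown, Cai and Zhou [BCZ, Theorem 2] bounds the integrated risk of two estimators in the natural exponential families with quadratic variance function. The estimators use the BlockJS rule of Cai [C] and the NeighCoeff rule of Cai and Silverman [CS], whose rates were known for Gaussian noise. Theorem 5 of [BCZ] is the version for general families.

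The proof in [BCZ] is the only one I know. Quantile coupling is also the tool in the closest related work, on density estimation [BCZZZ] and on a modified procedure for general families [CZ]. Chesneau, Fadili and Starck [CFS] treat block thresholding under a general tail condition on the noise, which they verify for Gaussian noise. Establishing such a condition is the difficulty here.

The thresholds are calibrated to Gaussian tails, so a sub-Gaussian bound with an unspecified constant is not enough. Our main observation is that the sharp constant is easy to obtain. A clipped, transformed bin sum is a monotone Lipschitz function of the bin sum. Chebyshev's covariance inequality then bounds its Laplace transform by that of the sum, which is explicit.

| Task | In [BCZ] | Here |
|---|---|---|
| Gaussian tails for one bin | Komlós–Major–Tusnády, Lemmas 2 and 3 | Chebyshev's covariance inequality |
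| Unequal means within a bin | Total variation coupling, Lemma 4 | Cumulants add |
| Coupling errors in the wavelet domain | Lemma 5, Proposition 1 | There are none |
| Uniform bound on the estimator | Probabilistic Lemma 9 | The deterministic inequality (6) |
| NeighCoeff | Proof omitted | Proved together with BlockJS |

The rates are those of [BCZ]. The new contributions are the proof, the equality case in the smoothness condition, and a counterexample to Theorem 5 of [BCZ] as printed. Their pointwise risk bounds are not considered.

No result of [BCZ] and no risk bound for thresholding is assumed. Apart from basic properties of wavelets and exponential families, we quote only three textbook facts about Besov spaces, all of which [BCZ] also use.

Several ingredients are classical and are proved again below.

- Lemma 1 is a case of the fact that the dispersive order implies the dilation order [SS, §3.B].
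- Lemma 2(b) is the mean-matching calculation of [BCZ].
- Inequality (7) is a pathwise variant of their Lemma 6.
- Step 2 uses Gaussian integration as in [HKZ].
- Step 3 is the usual Besov computation, as in [C].

Truncation of additive noise in wavelet thresholding appears in [AH].

## 2. The theorem

**Model.** Fix a natural exponential family with cumulant function $\kappa$, open interval of means $I$, and variance function $V$. Thus $V(\kappa'(\eta))=\kappa''(\eta)$, and $V$ is smooth and positive on $I$. Let $G'=V^{-1/2}$. We observe independent $Y_1,\dots,Y_n$ from the family, with $EY_i=f(i/n)$.

Let $\phi,\psi$ be compactly supported orthonormal father and mother wavelets, with $\int\phi=1$. Assume that $\psi$ has $r\ge1$ continuous derivatives and $r$ vanishing moments. As in [BCZ], we use the periodized basis on $[0,1]$ with a fixed primary level $j_0$.

Fix $[\varepsilon,v]\subset I$ and $\alpha>1/p$. Let $\mathcal F$ be the set of $f:[0,1]\to[\varepsilon,v]$ with
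$$
\Big(\sum_k|\langle f,\psi_{jk}\rangle|^p\Big)^{1/p}\le M2^{-j(\alpha+1/2-1/p)}\qquad(j\ge j_0),
\tag{1}
$$
each taken in its continuous periodic version. This set contains the class $F^\alpha_{p,q}(M,\varepsilon,v)$ of [BCZ] for every $q$.

**Binning and transformation.** Split the observations into $T=2^J\asymp n^\gamma$ consecutive bins of size $m=n/T$. Let $Q_k$ be the sum in bin $k$, and put
$$
U_k=\frac{Q_k+a}{m+b},\qquad Z_k=G(U_k).
$$
There are two cases.

- **(Q)** $V(\mu)=a_0+a_1\mu+a_2\mu^2$, with $a=a_1/4$, $b=-a_2/2$ and $\gamma=3/4$.
- **(N)** The family is arbitrary, with $a=b=0$ and $\gamma=1/2$.

**Thresholding.** For $x\in\mathbb R^T$, extended periodically, let
$$
Sx(t)=T^{-1/2}\sum_{k=1}^Tx_k\phi_{Jk}(t)=\sum_{k\in\mathbb Z}x_k\phi(Tt-k).
$$
The wavelet coefficients of $SZ$ are the empirical coefficients of [BCZ]. For a function $u$ and a set $B$ of indices, write $u_B$ for the corresponding vector of coefficients. For vectors, $|\cdot|$ is the Euclidean norm. Put
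$$
\mathrm{JS}(y)=(1-\tau^2/|y|^2)_+\,y .
$$
Each wavelet index $i$ at a level $j_0\le j<J$ is assigned a *window* $B\ni i$ in the same level.

- **BlockJS.** Each level is cut into consecutive windows of length $L$, the last possibly shorter. Here $\tau^2=\lambda L/n$, where $\lambda=4.50524\ldots$ solves $\lambda-\log\lambda=3$. The standard choice is $L=\lfloor\log n\rfloor$. We allow any $L$ with $\lfloor\log T\rfloor\le L=O(\log n)$.
- **NeighCoeff.** The window consists of $i$ and its two neighbours, and $\tau^2=2\log n/n$.

Define $\mathcal Dx$ by replacing each such coefficient of $Sx$ by the $i$-th coordinate of $\mathrm{JS}((Sx)_B)$. The scaling coefficients at level $j_0$ are kept.

**Inversion.** The estimator is $\hat f=H(\mathcal DZ)$, where $H$ is $G^{-1}$ extended beyond $G(I)$ by its endpoint values. In case (N) only, we truncate $\hat f$ to $[-n,n]$, and set it to $0$ if some $Z_k$ is infinite.

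**Theorem.** *Let $1\le p\le\infty$, $0<\alpha\le r$ and $\bar p=\min(p,2)$. In case (Q) or (N), assume that*
$$
2\gamma\Big(\alpha-\frac1p\Big)\ge\frac{2\alpha}{1+2\alpha}.
$$
*Then, for all sufficiently large $n$,*
$$
\sup_{f\in\mathcal F}E\|\hat f-f\|_2^2\le
\begin{cases}
C\,n^{-\frac{2\alpha}{1+2\alpha}}(\log n)^{\frac{2-\bar p}{\bar p(1+2\alpha)}}&\text{for BlockJS},\\[4pt]
C\,(\log n/n)^{\frac{2\alpha}{1+2\alpha}}&\text{for NeighCoeff}.
\end{cases}
$$

Case (Q) contains Theorem 2 of [BCZ], with the estimators unchanged. Case (N) is their Theorem 5 with the truncation added. Section 5 shows that it is false without it.

**Conventions and quoted facts.** Throughout, $n$ is large, and constants do not depend on $n$, on $f\in\mathcal F$, or on the bin or window. Put
$$
g=G\circ f,\qquad \omega=n^{-\alpha/(1+2\alpha)}\ge n^{-1/2}.
$$
We use the following facts about periodic Besov spaces.

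1. For uniformly bounded functions and $0<\alpha\le r$, a bound of the form (1) is equivalent to a bound on the $B^\alpha_{p,\infty}$ norm [Co, §§3.6–3.7]. The appendix checks the hypotheses when $\alpha=r$.
2. $B^\alpha_{p,\infty}$ embeds in the Hölder space $C^d$ if $0<d<1$ and $d\le\alpha-1/p$ [BCD, §2.7].
3. For smooth $F$ and $\alpha>0$, the map $u\mapsto F\circ u$ sends bounded subsets of $B^\alpha_{p,\infty}\cap L^\infty$ to bounded subsets ([R]; [BCD, Theorem 2.87]).

Apply the third fact to a smooth function on $\mathbb R$ that equals $G$ on $[\varepsilon,v]$. It follows that **$g$ satisfies (1)** with a constant $C$ in place of $M$.

Our hypothesis allows $d=\alpha/(\gamma(1+2\alpha))$ in the second fact. Since $T^{-d}\asymp\omega$,
$$
f\text{ and }g\text{ vary by }O(\omega)\text{ over distances }O(1/T).
\tag{2}
$$

## 3. One bin

**Lemma 1.** *Let $EX=0$, and let $F$ be bounded, nondecreasing and $\Lambda$-Lipschitz. Then, for every real $t$,*
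$$
Ee^{t(F(X)-EF(X))}\le Ee^{t\Lambda X}.
$$

*Proof.* Put $A=F(X)-EF(X)$ and $R=\Lambda X-A$. For either sign of $t$, both $te^{tA}$ and $R$ are nondecreasing functions of $X$. Their covariance is therefore nonnegative, by Chebyshev's covariance inequality. Since $ER=0$,
$$
Ee^{t\Lambda X}=E[e^{tA}e^{tR}]\ge E[e^{tA}(1+tR)]\ge Ee^{tA}.\qquad\square
$$

Let $\mu_k=EQ_k/m$, and fix a small $\rho>0$. Clip $U_k$ to the interval $[\mu_k-\rho,\mu_k+\rho]$, and let $W_k$ be $G$ of the clipped value. The $W_k$ are independent, and $W_k=Z_k$ when $|U_k-\mu_k|\le\rho$. They are used only in the analysis.

**Lemma 2.** *Given $\delta>0$, the following hold for every sufficiently small fixed $\rho$ and all large $n$.*

- **(a)** $P(|U_k-\mu_k|>\rho)\le2e^{-cm}$ *for some $c>0$.*
- **(b)** $|EW_k-g(k/T)|\le C\omega$.
- **(c)** $Ee^{t(W_k-EW_k)}\le e^{(1+\delta)t^2/(2m)}$ *for all real $t$.*

*Proof.* Drop the index $k$, and put
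$$
X=Q-m\mu,\qquad \Delta=U-\mu=\frac{X+a-b\mu}{m+b}.
$$
The natural parameters $\eta_i$ of the observations lie in a fixed compact subset of the interior of the parameter space. By Taylor's theorem and (2), there is $s_0>0$ such that, for $|s|\le s_0$,
$$
\log Ee^{sX}=\sum_{i\text{ in the bin}}\big[\kappa(\eta_i+s)-\kappa(\eta_i)-s\kappa'(\eta_i)\big]
=\frac{ms^2}{2}\big(V(\mu)+O(|s|+\omega)\big).
\tag{3}
$$

(a) If $|\Delta|>\rho$, then $|X|>\rho m/2$. By (3) and Markov's inequality, this has probability at most $2e^{-s\rho m/2+Cms^2}$ for $0<s\le s_0$. Fix $s$ small.

(b) We have
$$
W=G(\mu)+G'(\mu)\Delta+\tfrac12G''(\mu)\Delta^2+\tfrac16G'''(\mu)\Delta^3+O(\Delta^4).
$$
For $|\Delta|\le\rho$ this is Taylor's theorem. For $|\Delta|>\rho$ every term is $O(\Delta^4)$, because $\rho$ is fixed.

Cumulants add, so $EX^2=m(V(\mu)+O(\omega))$, $EX^3=O(m)$ and $EX^4=O(m^2)$. Hence, up to errors $O(m^{-2}+\omega)$, the first four moments of $\Delta$ are $(a-b\mu)/m$, $V(\mu)/m$, $0$ and $0$. Since $G''V=-G'V'/2$,
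$$
EW=G(\mu)+\frac{G'(\mu)}m\Big(a-b\mu-\frac{V'(\mu)}4\Big)+O(m^{-2}+\omega).
$$
In case (Q) the bracket vanishes and $m^{-2}\asymp n^{-1/2}$. In case (N), $m^{-1}\asymp n^{-1/2}$. In both cases $G(\mu)=g(k/T)+O(\omega)$ by (2), which proves (b).

(c) Let $K=\max_{|u-\mu|\le\rho}G'(u)$. Then $K^2V(\mu)=1+O(\rho)$. In this part the implied constants do not depend on $\rho$.

If $|t|\ge4K\rho m$, the claim is immediate, because
$$
|t(W-EW)|\le2K\rho|t|\le t^2/(2m).
$$
Otherwise $s=tK/(m+b)$ is $O(\rho)$. Now $W$ is a bounded nondecreasing function of $X$ with Lipschitz constant $K/(m+b)$. Lemma 1 and (3) give
$$
\log Ee^{t(W-EW)}\le\log Ee^{sX}=\frac{t^2}{2m}\big(1+O(\rho+\omega+1/m)\big).
$$
Take $\rho$ small and then $n$ large. $\square$

## 4. Proof of the theorem

Apply Lemma 2 with $\delta=1/(2+4\alpha)$. Steps 1–3 bound $E\|\mathcal DW-g\|_2^2$, and Step 4 returns to $\hat f$.

We first record three deterministic bounds. Since $\phi$ is bounded and compactly supported,
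$$
\|Sx\|_\infty\le C\max_k|x_k|.
\tag{4}
$$
Since $\sum_k\phi(\cdot-k)=1$, we have $Sx(t)-g(t)=\sum_k(x_k-g(t))\phi(Tt-k)$. So (2) gives
$$
\|Sx-g\|_\infty\le C\max_k|x_k-g(k/T)|+C\omega.
\tag{5}
$$
Finally, $|\mathrm{JS}(y)-y|\le\tau$, so thresholding moves each coefficient by at most $\tau$. As $\sum_k|\psi_{jk}|\le C2^{j/2}$,
$$
\|\mathcal Dx-Sx\|_\infty\le C\tau\sum_{j<J}2^{j/2}\le C\sqrt{\log n/m}=o(1).
\tag{6}
$$

### Step 1. Separating signal and noise

For vectors $y,\theta$, put $w=(|y-\theta|-\tau)_+$. From $|\mathrm{JS}(y)-y|\le\tau$ we get $|\mathrm{JS}(y)-\theta|\le2\tau+w$. From $|\mathrm{JS}(y)|\le2(|y|-\tau)_+$ we get $|\mathrm{JS}(y)-\theta|\le3|\theta|+2w$. Thus
$$
|\mathrm{JS}(y)-\theta|\le3\min(|\theta|,\tau)+2(|y-\theta|-\tau)_+.
\tag{7}
$$

Write $SW=g+\beta+\xi$, where $\beta=S(EW)-g$ and $\xi=S(W-EW)$. By (5) and Lemma 2(b), $\|\beta\|_2\le C\omega$.

Consider the coefficients of $\mathcal DW-g$. On the set $B_0$ of scaling indices they are those of $\beta+\xi$. At levels $j\ge J$ they are those of $\beta$. Each remaining coefficient is a coordinate of $\mathrm{JS}(g_B+\beta_B+\xi_B)-g_B$, where $B$ is its window. Every index lies in at most three windows, so Parseval's identity and (7) give
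$$
\|\mathcal DW-g\|_2^2\le C\Big(\omega^2+|\xi_{B_0}|^2+\sum_B(|\xi_B|-\tau)_+^2+\sum_B\min(|g_B|^2,\tau^2)\Big).
\tag{8}
$$
The sums run over the windows, of which there are at most $T$.

### Step 2. The noise

Let $B$ be a window or $B_0$, and put $\sigma^2=(1+\delta)/n$. For $u\in\mathbb R^B$, orthonormality gives $\langle u,\xi_B\rangle=\sum_kc_k(W_k-EW_k)$ with $\sum_kc_k^2=|u|^2/T$. By independence and Lemma 2(c),
$$
Ee^{\langle u,\xi_B\rangle}\le e^{\sigma^2|u|^2/2}.
$$
Put $s=1-1/\lambda>3/4$. Substitute $u=\sqrt s\,N/\sigma$, where $N$ is an independent standard normal vector, and average over $N$. This gives
$$
Ee^{s|\xi_B|^2/(2\sigma^2)}\le Ee^{s|N|^2/2}=\lambda^{\#B/2}.
$$
In particular $E|\xi_{B_0}|^2\le C/n$.

For a window, use $(|\xi_B|-\tau)_+^2\le(|\xi_B|^2-\tau^2)_+$ and $x_+\le e^x$ to get
$$
E(|\xi_B|-\tau)_+^2\le\frac{2\sigma^2}{s}\,\lambda^{\#B/2}e^{-s\tau^2/(2\sigma^2)}
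\le\frac Cn\,\lambda^{\#B/2}e^{-(1-\delta)sn\tau^2/2}.
$$
For BlockJS, the factor after $C/n$ is at most
$$
\exp\Big(\frac L2\big[\log\lambda-(1-\delta)(\lambda-1)\big]\Big)\le e^{-(1-2\delta)L}\le CT^{-1+2\delta},
$$
because $\log\lambda-(\lambda-1)=-2$ and $\lambda-1<4$. For NeighCoeff, it is at most $\lambda^{3/2}n^{-3(1-\delta)/4}\le CT^{-1+\delta}$.

Summing over the windows, the two noise terms in (8) have expectation at most $Cn^{-1+2\delta}=C\omega^2$.

### Step 3. The signal

Put $\ell=L$ for BlockJS and $\ell=1$ for NeighCoeff. Level $j$ has at most $1+2^j/\ell$ windows.

Let $h=\bar p(\alpha+1/2)-1>0$. Since $g$ satisfies (1), we have $\sum_k|\langle g,\psi_{jk}\rangle|^{\bar p}\le C2^{-jh}$, using Hölder's inequality if $p>2$. Also, as $\bar p\le2$,
$$
\min(|g_B|^2,\tau^2)\le\tau^{2-\bar p}\sum_{(j,k)\in B}|\langle g,\psi_{jk}\rangle|^{\bar p}.
$$
Define $R$ by $R^{1+h}=\ell\tau^{-\bar p}$. Use the bound $\tau^2$ when $2^j\le R$, and the last display when $2^j>R$. Then
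$$
\sum_B\min(|g_B|^2,\tau^2)\le J\tau^2+C\frac{\tau^2R}{\ell}+C\tau^{2-\bar p}R^{-h}
\le J\tau^2+C\Big(\frac{\tau^2}{\ell}\Big)^{\frac{2\alpha}{1+2\alpha}}\ell^{\frac{2-\bar p}{\bar p(1+2\alpha)}}.
$$
Here $J\tau^2=O(\log^2n/n)=O(\omega^2)$. The ratio $\tau^2/\ell$ is $\lambda/n$ for BlockJS and $2\log n/n$ for NeighCoeff. So $E\|\mathcal DW-g\|_2^2$ satisfies the bounds in the theorem.

### Step 4. Removing the clipping and inverting $G$

Let $\Omega$ be the event that $|U_k-\mu_k|\le\rho$ for all $k$. On $\Omega$ we have $Z=W$, and Lemma 2(a) gives $P(\Omega^c)\le2Te^{-cm}$.

By (2), (5) and (6), $\|\mathcal DW-g\|_\infty\le C_0\rho+o(1)$, with $C_0$ independent of $\rho$. If $\rho$ was chosen small enough, both functions therefore take values in a fixed compact subinterval of $G(I)$. There $H$ is bounded and Lipschitz, so
$$
E\big[\|\hat f-f\|_2^2\,1_\Omega\big]\le C\,E\|\mathcal DW-g\|_2^2 .
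$$

Since $m$ grows like a power of $n$, the probability of $\Omega^c$ decays faster than any power of $n$. By Cauchy–Schwarz, it remains to show that
$$
E\|\hat f\|_\infty^4\le n^C.
\tag{9}
$$
In case (N) this holds by the truncation.

In case (Q), $H'=\sqrt{V(H)}\le C(1+|H|)$ on $G(I)$. Hence $|H(x)|\le Ce^{C|x|}$ on $\mathbb R$. By (4) and (6), for some constant $A$,
$$
\|\hat f\|_\infty^4\le C\sum_ke^{A|G(U_k)|}.
$$
It suffices to show that each term has bounded expectation.

There are six quadratic families [M], up to an affine change of variable, which changes $U_k$ in the same way. Write $\nu$ for the fixed size or shape parameter. In the normal, Poisson, binomial, negative binomial and hyperbolic secant families, $G(u)$ is an affine function of
$$
u,\qquad\sqrt u,\qquad\arcsin\sqrt{u/\nu},\qquad\operatorname{arsinh}\sqrt{u/\nu},\qquad\operatorname{arsinh}(u/\nu),
$$
respectively. Thus $|G(u)|\le C(1+|u|)$, and (3) with $s=O(1/m)$ bounds the expectation.

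In the gamma family, $G(u)=\sqrt\nu\log u$ and $Y_i=f(i/n)\Gamma_i/\nu$, with $\Gamma_i$ independent $\mathrm{Gamma}(\nu,1)$ variables. So $U_k$ lies between two positive constant multiples of the bin average $\bar\Gamma$ of the $\Gamma_i$. For every fixed real $t$,
$$
E\bar\Gamma^{\,t}=\frac{\Gamma(\nu m+t)}{m^t\,\Gamma(\nu m)}\longrightarrow\nu^t.
$$
Taking $t=\pm A\sqrt\nu$ bounds the expectation. This proves (9) and the theorem. $\blacksquare$

## 5. Why general families need the truncation

The truncation was used only for (9), and it changes the estimator only on $\Omega^c$. It cannot be dropped in general.

**Proposition.** *In the inverse Gaussian family, the untruncated estimators of case (N) have infinite risk for every $f\in\mathcal F$ and all large $n$.*

*Proof.* Here $V(\mu)=\mu^3$, $G(\mu)=-2/\sqrt\mu$, and $H(x)=4/x^2$ for $x<0$. The $Z_k$ are independent, with positive densities on $(-\infty,0)$.

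The function $\phi$ takes both signs. Otherwise $\phi\ge0$, and orthogonality would give $\phi(x)\phi(x-k)=0$ for $k\ne0$. With $\sum_k\phi(x-k)=1$ this would force $\phi^2=\phi$, which is impossible for a nonzero continuous function of compact support.

For any $R>0$, the event that $Z_1<-R$ and $Z_2,\dots,Z_T\in(-1,0)$ has positive probability. On it, (4) and (6) give
$$
\mathcal DZ=Z_1T^{-1/2}\phi_{J1}+O(1).
$$
So for large $R$ the function $\mathcal DZ$ takes both signs. It is Lipschitz, and therefore
$$
\|\hat f\|_2^2\ge16\int_{\{\mathcal DZ<0\}}(\mathcal DZ)^{-4}=\infty .
$$
This holds however $H$ is defined on $[0,\infty)$. $\square$

## Appendix. The wavelet characterization at $\alpha=r$

The textbook characterization requires that $\phi\in C^s$ for some $s>\alpha$, and that the moments of $\psi$ of degree at most $\alpha$ vanish. Since [BCZ] allow $\alpha=r$, we recall why both conditions hold there.

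The moments vanish through degree $r$ because $\psi\in C^r$ [D, Corollary 5.5.2]. Solving the finite relation $\psi(x)=\sum_kd_k\phi(2x-k)$ for its first term, and working from left to right, shows that $\phi\in C^r$. It remains to see that $u=\phi^{(r)}$ is Hölder continuous. This is the transition matrix argument of Daubechies and Lagarias; see [D, §7.2] and [CP].

Translate so that $u$ is supported in $[0,N]$, and put $\mathbf u(x)=(u(x+i))_{0\le i<N}$ for $x\in[0,1]$. The differentiated refinement equation gives matrices $A_0,A_1$ with $\mathbf u((x+e)/2)=A_e\mathbf u(x)$ for $e=0,1$. These preserve the finite-dimensional span of the differences $\mathbf u(x)-\mathbf u(y)$.

By uniform continuity of $\mathbf u$, products of $l$ of these matrices tend to zero on that span, uniformly as $l\to\infty$. By submultiplicativity, their norms there are at most $C2^{-\epsilon l}$ for some $\epsilon>0$. So $\mathbf u$ oscillates by $O(2^{-\epsilon l})$ on each closed dyadic interval of length $2^{-l}$, and $u\in C^\epsilon$.
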